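\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,tikz,hyperref}
\usepackage[margin=1in]{geometry}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\del}{del}
\DeclareMathOperator{\lk}{lk}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\HH}{\widetilde{H}}

\newtheorem{conjecture}{Conjecture}[section]
\newtheorem{theorem}[conjecture]{Theorem}
\newtheorem{lemma}[conjecture]{Lemma}
\newtheorem{corollary}[conjecture]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[conjecture]{Definition}
\newtheorem{example}[conjecture]{Example}
\newtheorem{remark}[conjecture]{Remark}

\begin{document}
\title[The Herzog, Hibi and Ohsugi conjecture]{The Herzog, Hibi and Ohsugi conjecture:\\ a counterexample and a characterization}
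\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $J(G)$ be the vertex cover ideal of a chordal graph $G$. A conjecture of Herzog, Hibi and Ohsugi predicts that every power of $J(G)$ is componentwise linear. We disprove it with a graph on $12$ vertices, and show that no smaller counterexample exists. We prove it for strongly chordal graphs, which include trees, block graphs and interval graphs. Over an infinite field, we show that it holds for $G$ if and only if a squarefree monomial ideal recording the maximal cliques of $G$ is locally generated by a $d$-sequence. We also prove that the formula $\reg(J(G)^k)=k\deg(J(G))$, which the conjecture would imply, holds for every chordal graph and every $k\ge 1$.
\end{abstract}

\section{Introduction}

Let $G$ be a finite simple graph with vertex set $V$, and let $S$ be the polynomial ring over a field $\KK$ whose variables are the vertices of $G$. The \emph{vertex cover ideal}
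$$J(G)=\bigcap_{\{u,v\}\in E(G)}\langle u,v\rangle\subset S$$
is generated by the products of the vertices in the vertex covers of $G$. By a theorem of Herzog and Hibi \cite{HH99}, $J(G)$ is componentwise linear exactly when $G$ is sequentially Cohen-Macaulay. Francisco and Van Tuyl \cite{FV} showed that chordal graphs have this property. Componentwise linearity is in general lost on taking powers, but Herzog, Hibi and Ohsugi \cite{HHO} expected chordal graphs to behave well.

\begin{conjecture}\label{conj}
If $G$ is chordal, then $J(G)^k$ is componentwise linear for every $k\geq 1$.
\end{conjecture}

The conjecture was verified for Cohen-Macaulay chordal graphs in \cite{HHO}, for generalized star graphs by Mohammadi \cite{Mo}, and for trees by Kumar and Kumar \cite{KK}. Paths and further special families are treated in \cite{Er,HHM,HM}, and H\`a and Van Tuyl survey the subject in \cite{HV}. The result of \cite{KK} was extended in \cite{BKK} to cover ideals of simplicial trees. These are intersections of one prime for each facet, so they are not cover ideals of graphs in general. Erey and Qureshi \cite{EQ} asked whether, more strongly, the powers in Conjecture \ref{conj} have linear quotients.

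One reason for interest in the conjecture is its numerical consequence. Write $\deg(J(G))$ for the largest degree of a minimal generator of $J(G)$. If $J(G)^k$ is componentwise linear and $G$ is chordal, then $\reg(J(G)^k)=k\deg(J(G))$. This formula is proved for trees in \cite{KK}. It can fail for non-chordal graphs; see \cite{HangVu} for the bipartite unicyclic case.

In this article we settle Conjecture \ref{conj}. It is false: Example \ref{counter} gives a chordal graph on $12$ vertices for which $J(G)^2$ is not componentwise linear over any field. The question of Erey and Qureshi therefore has a negative answer too. On the other hand, all powers of $J(G)$ have linear quotients when $G$ is strongly chordal, and for a larger class of chordal graphs (see Theorem \ref{positive}). This extends the main theorem of \cite{KK}. We then characterize the chordal graphs for which the conjecture holds (see Theorem \ref{criterion}), and prove the regularity formula for all chordal graphs (see Theorem \ref{regularity}).

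The proof in \cite{KK} uses the equality of ordinary and symbolic powers, which is not available once $G$ has a triangle. We work instead with the clique inequalities that define $J(G)^k$, and we let their right-hand sides vary independently.

The paper is arranged as follows. Section \ref{sec2} collects definitions and known results. Section \ref{sec3} treats strongly chordal graphs and ends with the counterexample, which can be read on its own. Section \ref{sec4} contains the characterization and three sharpness results. The first power that fails can be any $k\geq 2$ (Theorem \ref{threshold}). Strongly chordal graphs form the largest class of chordal graphs that satisfies the conjecture and is closed under induced subgraphs and gluing at a vertex (Theorem \ref{largest}). Every chordal graph on at most $11$ vertices satisfies the conjecture (Theorem \ref{eleven}). Regularity is the subject of Section \ref{sec5}.

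\section{Preliminaries}\label{sec2}

We write $\NN=\{0,1,2,\dots\}$ and assume that $G$ has at least one edge. For $b\in\NN^V$ and $X\subset V$, put $b(X)=\sum_{v\in X}b_v$, $|b|=b(V)$ and $\xx^b=\prod_{v\in V}v^{b_v}$. The indicator vector of $X$ is $\one_X$, and $e_v=\one_{\{v\}}$. Vectors are compared coordinatewise. Homology has coefficients in $\KK$.

\begin{definition}
Let $G$ be a graph, and let $N_G[v]$ be the closed neighborhood of a vertex $v$.
\begin{enumerate}[i)]
\item $G$ is \emph{chordal} if it has no induced cycle of length at least $4$. A vertex $v$ is \emph{simplicial} if $N_G[v]$ is a clique. A \emph{whisker} at $v$ is an edge from $v$ to a new vertex.
\item For $m\geq 3$, the \emph{$m$-sun} consists of a clique $\{x_1,\dots,x_m\}$, called its \emph{center}, and vertices $y_1,\dots,y_m$, where $y_i$ is adjacent exactly to $x_i$ and $x_{i+1}$. Indices are read modulo $m$.
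\item $G$ is \emph{strongly chordal} if it is chordal and has no induced sun.
\item $\CC$ denotes the set of maximal cliques of $G$, and $T_v=\{C\in\CC: v\in C\}$. Note that $T_w\subset T_v$ if and only if $N_G[w]\subset N_G[v]$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{chordal}
Let $G$ be a chordal graph.
\begin{enumerate}[\rm i)]
\item {\rm (See \cite{BP}.)} $V$ has a \emph{perfect elimination order}, that is, an order in which the set $N^+[v]$ consisting of $v$ and its later neighbors is a clique for every $v$.
\item {\rm (See \cite{BP}.)} $G$ has a \emph{clique tree}, that is, a tree $T$ with node set $\CC$ in which every $T_v$ is a subtree.
\item {\rm (Farber, \cite{Fa83}.)} If $G$ has no induced sun, then every even cycle of length at least $6$ has a chord whose ends are at odd distance along the cycle.
\end{enumerate}
\end{lemma}

\begin{definition}
Let $X\subset V$. A vertex $v\in X$ is a \emph{nest point} of $X$ if the sets $C\cap X$ with $C\in T_v$ form a chain under inclusion. A \emph{special cycle} in $X$ consists of distinct $v_1,\dots,v_m\in X$, $m\geq 3$, and $C_1,\dots,C_m\in\CC$ such that $C_i\cap\{v_1,\dots,v_m\}=\{v_i,v_{i+1}\}$ for all $i$ modulo $m$.
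\end{definition}

\begin{lemma}[Brouwer and Kolen, \cite{BK}; see also \cite{AF}]\label{nest}
A nonempty set $X$ with no special cycle has a nest point.
\end{lemma}

\begin{definition}
Let $I\subset S$ be a monomial ideal with Betti numbers $\beta_{i,a}(I)$, $a\in\NN^V$.
\begin{enumerate}[i)]
\item The \emph{regularity} of $I$ is $\reg(I)=\max\{|a|-i:\beta_{i,a}(I)\neq0\}$.
\item $I_{<j>}$ is the ideal generated by the elements of $I$ of degree $j$. The ideal $I$ is \emph{componentwise linear} if every nonzero $I_{<j>}$ has a linear resolution.
\item $I$ has \emph{linear quotients} if its minimal monomial generators can be ordered $u_1,\dots,u_q$ so that each $\langle u_1,\dots,u_{i-1}\rangle:u_i$ is generated by variables.
\end{enumerate}
\end{definition}

\begin{lemma}\label{algebra}
Let $I\subset S$ be a nonzero monomial ideal.
\begin{enumerate}[\rm i)]
\item \cite[Theorem 8.2.15]{HHbook} If $I$ has linear quotients, then it is componentwise linear.
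\item \cite[Theorem 1.34]{MS} We have $\beta_{i,a}(I)=\dim_\KK\HH_{i-1}(\Delta_a(I))$, where
$$\Delta_a(I)=\{F\subset V:\one_F\leq a,\ \xx^{a-\one_F}\in I\}.$$
This number is zero unless $\xx^a$ lies in $I$ and divides the least common multiple of the minimal generators.
\item {\rm (See \cite{EG}.)} If $I$ is generated in degrees at most $j$, then $I_{<j>}$ has a linear resolution if and only if $\reg(I)\leq j$.
\end{enumerate}
\end{lemma}

Finally, let $L=\langle f_1,\dots,f_n\rangle$ be a proper ideal of a Noetherian ring $A$. Its \emph{Rees algebra} is $\RR(L)=\bigoplus_{d\geq0}L^d\tau^d\subset A[\tau]$. The regularity of $\RR(L)$, graded by $d$, can be computed from the Koszul homology on any set of generators (see \cite{BCV}):
\begin{equation}\label{koszul}
\reg\RR(L)=\max\{d-i: H_i(f_1\tau,\dots,f_n\tau;\RR(L))_d\neq0\}.
\end{equation}
A sequence $g_1,\dots,g_p$ is a \emph{$d$-sequence} if no member lies in the ideal generated by the others, and $\langle g_1,\dots,g_{i-1}\rangle:g_ig_j=\langle g_1,\dots,g_{i-1}\rangle:g_j$ whenever $i\leq j$.

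\begin{lemma}[Trung, \cite{Tr}; see also \cite{HSV}]\label{trung}
Let $A$ be a Noetherian local ring with infinite residue field, and let $L$ be a nonzero proper ideal. Then $L$ is generated by a $d$-sequence if and only if $\reg\RR(L)=0$.
\end{lemma}

\section{Powers of vertex cover ideals of strongly chordal graphs}\label{sec3}

From now on $G$ is chordal. We describe the powers of $J(G)$ by sets of lattice points, and obtain linear quotients by removing one coordinate at a time.

\medskip
\noindent{\bf Notation}: A \emph{multicomplex} is a finite nonempty set $M\subset\NN^X$ that contains every nonnegative integer vector lying below one of its elements. For a multicomplex $M\subset \NN^V$, choose $h\in\NN^V$ above all its elements and set
$$I(M)=\langle\xx^{h-b}:b\in M\rangle.$$
The minimal generators of $I(M)$ correspond to the maximal elements of $M$. A change of $h$ multiplies $I(M)$ by a Laurent monomial, which affects neither linear quotients nor componentwise linearity.

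\medskip
\noindent{\bf Construction}: For $X\subset V$ and $s\in\NN^{\CC}$, define the multicomplex
$$M(X,s)=\{b\in\NN^X: b(C\cap X)\leq s_C\text{ for all }C\in\CC\}.$$
We write $M(s)=M(V,s)$, and $\kk$ for the vector in $\NN^\CC$ with all entries equal to $k$.

\medskip
The first lemma is a well-known consequence of the perfection of chordal graphs (compare \cite{Vi}).

\begin{lemma}\label{generators}
A vector $b\in \NN^V$ lies in $M(\kk)$ if and only if it is a sum of $k$ indicator vectors of independent sets. Hence $J(G)^k=I(M(\kk))$, with $h=k\one_V$.
\end{lemma}
\begin{proof}
An independent set meets a clique at most once, so such sums lie in $M(\kk)$. Conversely, let $b\in M(\kk)$, and go through a perfect elimination order backwards. Give $v$ a set of $b_v$ colors from $\{1,\dots,k\}$ not used on its later neighbors. This is possible because $b(N^+[v])\leq k$. The $k$ color classes are independent, and their indicator vectors add up to $b$. The last assertion follows because vertex covers are the complements of independent sets.
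\end{proof}

\begin{definition}
A multicomplex $M$ is \emph{shellable} if its maximal elements can be ordered so that, whenever $b'$ precedes $b$, there is a coordinate $u$ with $b_u>b'_u$ such that $b-e_u$ lies below a maximal element preceding $b$. A set $X\subset V$ is \emph{$k$-good} if $M(X,s)$ is shellable for all $s\leq\kk$.
\end{definition}

\begin{remark}\label{lq}
We have $\langle \xx^{h-b'}\rangle:\xx^{h-b}=\langle \xx^{\max(b-b',0)}\rangle$. So if $M$ is shellable, then $I(M)$ has linear quotients. In particular, if $V$ is $k$-good, then $J(G)^k$ has linear quotients.
\end{remark}

\begin{lemma}\label{slice}
Let $M\subset\NN^X$ be a multicomplex and $v\in X$. Suppose that each nonempty slice $M^{[t]}=\{b\in M: b_v=t\}$, viewed in $\NN^{X\setminus\{v\}}$, is shellable. Then $M$ is shellable if one of the following holds.
\begin{enumerate}[\rm a)]
\item For every $b\in M$ with $b_v>0$, there is $u\neq v$ with $b-e_v+e_u\in M$.
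\item For all $b,b'\in M$ with $b'_v>b_v$ and $b+e_v\notin M$, there is $u$ with $b_u>b'_u$ and $b-e_u+e_v\in M$.
\end{enumerate}
\end{lemma}
\begin{proof}
A maximal element of $M$ is maximal in its slice. Within one slice, we order the maximal elements of $M$ by a shelling of that slice.

Assume a), and take the slices by increasing $t$. If $b+e_v\in M$, then $b+e_u\in M$ for some $u\neq v$. Hence every maximal element of a slice is maximal in $M$, and the shelling condition holds for pairs in the same slice. If $b'_v<b_v$, then $b-e_v$ lies below a maximal element of the previous slice, so the coordinate $v$ works.

Assume b), and take the slices by decreasing $t$. Let $b'$ precede $b$. If $b'_v>b_v$, take $u$ from b). Any maximal element above $b-e_u+e_v$ lies in an earlier slice. If $b'_v=b_v$, the shelling of the slice gives $u$ with $b_u>b'_u$ and $b-e_u\leq b''$, where $b''$ is an earlier maximal element of the slice. Either $b''$ is maximal in $M$, or it lies below a maximal element of $M$ in an earlier slice. In both cases $u$ works.
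\end{proof}

Case i) of the next lemma is the analogue of the shedding criterion \cite[Lemma 4.2]{DE} used in \cite{KK}. Case ii) uses the exchange behind the greedy algorithm for totally balanced matrices \cite{HKS}.

\begin{lemma}\label{reduce}
Let $v\in X\subset V$, and suppose that $X\setminus\{v\}$ is $k$-good. Then $X$ is $k$-good if
\begin{enumerate}[\rm i)]
\item $T_w\subset T_v$ for some $w\in X\setminus\{v\}$, or
\item $v$ is a nest point of $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $s\leq \kk$ and $M=M(X,s)$. The nonempty slices are the multicomplexes $M(X\setminus\{v\},s-t\one_{T_v})$, which are shellable. In case i), condition a) of Lemma \ref{slice} holds with $u=w$.

In case ii) we check condition b). Call $C\in T_v$ tight if $b(C\cap X)=s_C$. Since $b+e_v\notin M$, tight cliques exist. Choose a tight $C$ with $C\cap X$ smallest. As $b'(C\cap X)\leq b(C\cap X)$ and $b'_v>b_v$, some $u\in C\cap X$ has $b_u>b'_u$. Since $v$ is a nest point, $u$ lies in every tight clique. Thus $b-e_u+e_v\in M$.
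\end{proof}

\begin{lemma}\label{sun}
If $v_1,\dots,v_m$ and $C_1,\dots,C_m$ form a special cycle, then $G$ has an induced sun with center contained in $\{v_1,\dots,v_m\}$.
\end{lemma}
\begin{proof}
Fix a clique tree $T$ and an index $i$. For $j\neq i,i+1$, the subtree $T_{v_j}$ joins $C_{j-1}$ to $C_j$ and avoids $C_i$. So all $C_j$ with $j\neq i$ lie in one component of $T\setminus\{C_i\}$. Let $D_i$ be the neighbor of $C_i$ in this component, and let $B_i$ be the part of $T$ containing $C_i$ after the edge $C_iD_i$ is removed. The subtrees $B_1,\dots,B_m$ are pairwise disjoint.

Choose $u_i\in C_i\setminus D_i$. Then $T_{u_i}\subset B_i$, so the $u_i$ are distinct and pairwise nonadjacent. No $T_{v_j}$ is contained in $B_i$. Hence $u_i\neq v_j$, and $u_i$ is adjacent to $v_j$ only if $v_j\in C_i$. In the subgraph $H$ induced on these $2m$ vertices, every chord of the cycle $v_1u_1v_2u_2\cdots v_mu_m$ therefore joins two of the $v_j$. By Lemma \ref{chordal}\,iii), $H$ has an induced sun. Its central vertices have degree at least $4$, while each $u_i$ has degree $2$ in $H$.
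\end{proof}

\begin{theorem}\label{positive}
Let $G$ be a chordal graph. Suppose that the center of every induced sun of $G$ contains a vertex $v$ such that $N_G[w]\subsetneq N_G[v]$ for some $w\in V$. Then $J(G)^k$ has linear quotients, and so is componentwise linear, for every $k\geq1$.
\end{theorem}
\begin{proof}
Let $W$ be the set of vertices whose closed neighborhoods are minimal under inclusion. By the hypothesis and Lemma \ref{sun}, $W$ has no special cycle. So every nonempty subset of $W$ has a nest point, by Lemma \ref{nest}. The empty set is $k$-good, and induction with Lemma \ref{reduce}\,ii) shows that $W$ is $k$-good. For each $v\notin W$ there is $w\in W$ with $T_w\subset T_v$. Adding these vertices one at a time by Lemma \ref{reduce}\,i), we see that $V$ is $k$-good. Now apply Remark \ref{lq} and Lemma \ref{algebra}\,i).
\end{proof}

\begin{corollary}\label{strong}
All powers of $J(G)$ have linear quotients if $G$ is strongly chordal, in particular if $G$ is a forest, a block graph or an interval graph. The same holds if $G$ is chordal and every induced sun has a central vertex adjacent to a simplicial vertex of $G$.
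\end{corollary}
\begin{proof}
In the first case there are no suns. In the second, let the central vertex $v$ be adjacent to the simplicial vertex $w$. Then $N_G[w]\subset N_G[v]$, and the inclusion is strict because $v$ is not simplicial.
\end{proof}

The second case covers all split graphs. It also covers Cohen-Macaulay chordal graphs, in which every vertex is simplicial or adjacent to a simplicial vertex \cite{HHZ}.

To escape Theorem \ref{positive}, we take a sun and make its outer vertices non-simplicial. Let $G_m$ be the $m$-sun with a whisker $\{y_i,z_i\}$ at every $y_i$. It is chordal, and its maximal cliques are
$$Q=\{x_1,\dots,x_m\},\qquad C_i=\{x_i,x_{i+1},y_i\},\qquad E_i=\{y_i,z_i\}\qquad(1\leq i\leq m).$$

\begin{example}\label{counter}
The graph $G_4$ is a counterexample to Conjecture \ref{conj} over every field.
\[
\begin{tikzpicture}[scale=0.9]
\coordinate (x1) at (-0.8,0.8); \coordinate (x2) at (0.8,0.8);
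\coordinate (x3) at (0.8,-0.8); \coordinate (x4) at (-0.8,-0.8);
\coordinate (y1) at (0,1.7); \coordinate (y2) at (1.7,0);
\coordinate (y3) at (0,-1.7); \coordinate (y4) at (-1.7,0);
\coordinate (z1) at (0,2.6); \coordinate (z2) at (2.8,0);
\coordinate (z3) at (0,-2.6); \coordinate (z4) at (-2.8,0);
\draw (x1)--(x2)--(x3)--(x4)--(x1)--(x3); \draw (x2)--(x4);
\draw (x1)--(y1)--(x2)--(y2)--(x3)--(y3)--(x4)--(y4)--(x1);
\foreach \i in {1,2,3,4}{\draw (y\i)--(z\i);
\fill (x\i) circle (2pt); \fill (y\i) circle (2pt); \fill (z\i) circle (2pt);}
\node[above left] at (x1) {$x_1$}; \node[above right] at (x2) {$x_2$};
\node[below right] at (x3) {$x_3$}; \node[below left] at (x4) {$x_4$};
\node[above right] at (y1) {$y_1$}; \node[above right] at (y2) {$y_2$};
\node[below right] at (y3) {$y_3$}; \node[above left] at (y4) {$y_4$};
\node[right] at (z1) {$z_1$}; \node[right] at (z2) {$z_2$};
\node[right] at (z3) {$z_3$}; \node[left] at (z4) {$z_4$};
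\end{tikzpicture}
\]
A vertex cover contains at least three of the $x_i$ and meets each $E_i$, so it has at least $7$ elements. Hence $I=(J(G_4)^2)_{<14>}$ is generated by the products of two covers with $7$ elements. Let $u$ be the product of all twelve vertices, and let $\xx^a=u\,x_1x_2x_3x_4$.

Suppose that the product of two such covers divides $\xx^a$. Say the first omits $x_i$ and the second omits $x_j$. Then the first contains $y_{i-1},y_i$ and the second contains $y_{j-1},y_j$. No $y_l$ lies in both, so $j=i+2$. The first cover must then be
$$(Q\setminus\{x_i\})\cup\{y_{i-1},y_i,z_{i+1},z_{i+2}\},$$
and likewise for the second. These sets are indeed covers. So the generators of $I$ dividing $\xx^a$ are exactly $u\,x_1x_3$ and $u\,x_2x_4$, and $\Delta_a(I)$ consists of the two disjoint edges $\{x_2,x_4\}$ and $\{x_1,x_3\}$. Thus $\beta_{1,a}(I)=1$ with $|a|=16$. Since $I$ is generated in degree $14$, its resolution is not linear.
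\end{example}

\section{Powers of vertex cover ideals of chordal graphs}\label{sec4}

We now determine which chordal graphs satisfy Conjecture \ref{conj}. For a multicomplex $M\subset\NN^V$, an element $c\in M$ and an integer $d$, put
\begin{align*}
M:c&=\{b\in\NN^V:b+c\in M\},\\
\Gamma_d(M)&=\{F\subset V:\one_F\leq b\text{ for some }b\in M\text{ with }|b|\geq d\}.
\end{align*}
Note that $M(s):c=M(s')$, where $s'_C=s_C-c(C)$.

\begin{lemma}\label{local}
The ideal $I(M)$ is componentwise linear if and only if $\HH_{i-1}(\Gamma_d(M:c))=0$ for all $c\in M$ and $0\leq i<d$. In this case $I(M:c)$ is componentwise linear for every $c\in M$.
\end{lemma}
\begin{proof}
For an integer $p$, let $I_p=\langle\xx^{h-b}:b\in M,\ |b|\geq p\rangle$. It is generated in degrees at most $|h|-p$, and it agrees with $I(M)$ in degree $|h|-p$. By Lemma \ref{algebra}\,iii), $I(M)$ is componentwise linear if and only if $\reg(I_p)\leq|h|-p$ for every nonzero $I_p$. By Lemma \ref{algebra}\,ii), the Betti numbers of $I_p$ occur in degrees $h-c$ with $c\in M$, and
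$$\Delta_{h-c}(I_p)=\Gamma_{p-|c|}(M:c).$$
So the bound on $\reg(I_p)$ says that $\HH_{i-1}$ of this complex vanishes for $i<p-|c|$. This proves the first assertion. The second follows from it, because $(M:c):c'=M:(c+c')$.
\end{proof}

\begin{lemma}\label{realize}
Let $G$ be a chordal graph.
\begin{enumerate}[\rm i)]
\item For every $k$ there is $c\in M(\kk+\one_\CC)$ with $M(\kk+\one_\CC):c=M(\kk)$.
\item For every $s\in\NN^\CC$ there are $k\geq1$ and $c\in M(\kk)$ with $M(\kk):c=M(s)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Root a clique tree, and list the maximal cliques $C_1,\dots,C_q$ so that parents precede their children. Put $N_j=C_j\setminus(C_1\cup\dots\cup C_{j-1})$. For $j>1$, the set $C_j\setminus N_j$ is the intersection of $C_j$ with its parent, and it is a proper subset of both. So the $N_j$ are nonempty and partition $V$. By assigning values on $N_1,N_2,\dots$ in turn, we construct three vectors.
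\begin{itemize}
\item A vector $a\in\NN^V$ with $a(C)=1$ for all $C\in\CC$. At step $j$ we have $a(C_j\setminus N_j)\leq1$, and we put the remainder on one vertex of $N_j$.
\item A rational vector $p$ with positive entries and $p(C)=1$ for all $C\in \CC$. At step $j$ we have $p(C_j\setminus N_j)<1$, and we spread the remainder evenly over $N_j$.
\item A vector $g\in\mathbb{Z}^V$ with $g(C)=-s_C$ for all $C\in \CC$.
\end{itemize}
For i) take $c=a$. For ii) take $c=g+kp$, where $k$ is large and $kp$ is integral.
\end{proof}

\begin{definition}
Let $R=\KK[t_C:C\in\CC]$, with homogeneous maximal ideal $\mathfrak m$. For $v\in V$ put $f_v=\prod_{C\ni v}t_C$. We call $L(G)=\langle f_v:v\in V\rangle\subset R$ the \emph{clique incidence ideal} of $G$.
\end{definition}

A criterion in terms of $d$-sequences is already used in \cite{HHO}. It concerns linear forms acting on the Rees algebra of $J(G)$, which has one generator for each minimal vertex cover. The criterion below concerns a different ideal, with at most $|V|$ generators in at most $|V|$ variables.

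\begin{theorem}\label{criterion}
For a chordal graph $G$, the following are equivalent.
\begin{enumerate}[\rm i)]
\item $J(G)^k$ is componentwise linear for all $k\geq 1$.
\item $J(G)^k$ is componentwise linear for infinitely many $k$.
\item $\HH_{i-1}(\Gamma_d(M(s)))=0$ for all $s\in\NN^\CC$ and $0\leq i<d$.
\item $\reg\RR(L(G))=0$.
\end{enumerate}
If $\KK$ is infinite, they are also equivalent to:
\begin{enumerate}[\rm i)]\setcounter{enumi}{4}
\item $L(G)R_{\mathfrak m}$ is generated by a $d$-sequence.
\end{enumerate}
Moreover, if $J(G)^{k+1}$ is componentwise linear, then so is $J(G)^k$.
\end{theorem}
\begin{proof}
The last assertion follows from Lemmas \ref{generators}, \ref{local} and \ref{realize}\,i). It shows that i) and ii) are equivalent. By Lemma \ref{realize}\,ii), the multicomplexes $M(\kk):c$ are exactly the multicomplexes $M(s)$. So i) and iii) are equivalent by Lemma \ref{local}.

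Write $L=L(G)$. The algebra $\RR(L)$ is graded by $\NN^\CC\times\NN$, with $f_v\tau$ in degree $(\one_{T_v},1)$. Consider the part of degree $(s,d)$ of the Koszul complex of $(f_v\tau)_{v\in V}$ on $\RR(L)$. In homological degree $i$ it has one summand for each $F\subset V$ with $|F|=i$. This summand has dimension one if $i\leq d$ and
$$t^s\in\Big(\prod_{v\in F}f_v\Big)L^{d-i},$$
and it is zero otherwise. Now $\prod_vf_v^{b_v}$ divides $t^s$ exactly when $b\in M(s)$. So the summand is nonzero exactly when $|F|\leq d$ and $F\in\Gamma_d(M(s))$. In the monomial bases, the differential is the simplicial boundary. Therefore
$$H_i\big((f_v\tau)_{v\in V};\RR(L)\big)_{(s,d)}\cong\HH_{i-1}(\Gamma_d(M(s)))\qquad\text{for }0\leq i<d.$$
Since $H_0$ is nonzero for $d=0$, formula \eqref{koszul} shows that iii) and iv) are equivalent.

For fixed $i$ and $d$, the Koszul homology is a graded $R$-module, so it vanishes if and only if its localization at $\mathfrak m$ does. Lemma \ref{trung} now gives the equivalence of iv) and v).
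\end{proof}

\begin{remark}
Condition iv) is a single finite computation. It is not a list of forbidden subgraphs, and any combinatorial form of it would have to decide $\reg\RR(I)=0$ for every squarefree monomial ideal $I$.

To see this, let $I=\langle u_1,\dots,u_m\rangle\subset\KK[t_1,\dots,t_p]$ with $m\geq2$. We may assume that each variable divides some but not all of the $u_i$. Take a clique $\{x_1,\dots,x_m\}$, join a new vertex $y_j$ to those $x_i$ with $t_j\mid u_i$, and add a whisker at each $y_j$. The resulting graph $G$ is chordal, and $L(G)=t_0I+\langle w_1,\dots,w_p\rangle$ with new variables $t_0,w_1,\dots,w_p$. Multiplying by $t_0$ changes the Rees algebra only by a polynomial extension. Adding the $w_j$ changes the associated graded ring only by a polynomial extension. These two rings have the same regularity \cite{Tr}, so $\reg\RR(L(G))=\reg\RR(I)$.
\end{remark}

By Theorem \ref{criterion}, if the conjecture fails for $G$, then $J(G)^k$ is componentwise linear exactly for $k\leq r$, for some $r$. Every $r\geq 1$ occurs. So no fixed number of powers suffices to test the conjecture on all chordal graphs.

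\begin{theorem}\label{threshold}
Let $r\geq1$. Then $J(G_{3r+1})^k$ has linear quotients for $k\leq r$, and is not componentwise linear for $k>r$.
\end{theorem}
\begin{proof}
Put $m=3r+1$, and first let $k\leq r$. We have $T_{z_i}\subset T_{y_i}$, and $z_i$ is a nest point of any set containing it. By Lemma \ref{reduce}, it suffices to show that $Q$ is $k$-good. A nonempty proper subset $X$ of $Q$ contains some $x_i$ with $x_{i-1}\notin X$, and this $x_i$ is a nest point of $X$. So all proper subsets of $Q$ are $k$-good.

Let $s\leq\kk$. If some $s_{C_i}$ is zero, then $M(Q,s)$ can be identified with $M(Q\setminus\{x_i\},s)$, which is shellable. Otherwise we check condition a) of Lemma \ref{slice} for $v=x_1$. Let $b\in M(Q,s)$ with $b_{x_1}>0$, and put $b'=b-e_{x_1}$. Then $|b'|\leq r-1$. Since $3(r-1)<m-1$, there is $j\neq1$ such that $b'$ vanishes at $x_{j-1}$, $x_j$ and $x_{j+1}$. Thus $b'+e_{x_j}\in M(Q,s)$, as required.

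Now let $k=r+1$ and $c=\sum_i(re_{y_i}+e_{z_i})$. Then $M(\kk):c=M(s)$, with $s_{E_i}=0$, $s_{C_i}=1$ and $s_Q=r+1$. Its elements are the indicator vectors of the independent sets of size at most $r+1$ in the cycle $x_1x_2\cdots x_m$. As $3r<m$, each of these sets extends to one of size $r+1$. So $\Gamma_{r+1}(M(s))$ is the $r$-skeleton of the independence complex of the $(3r+1)$-cycle. By a theorem of Kozlov \cite{Ko}, that independence complex is homotopy equivalent to the sphere $S^{r-1}$. Hence $\HH_{r-1}(\Gamma_{r+1}(M(s)))\neq0$, and Lemma \ref{local} shows that $J(G_m)^{r+1}$ is not componentwise linear. The higher powers fail by the last assertion of Theorem \ref{criterion}.
\end{proof}

To \emph{glue} two graphs is to identify one vertex of each in their disjoint union. Forests are closed under gluing and under taking induced subgraphs. So are strongly chordal graphs, because cycles and suns have no cut vertex.

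\begin{theorem}\label{largest}
Let $\mathcal G$ be a class of chordal graphs closed under gluing and under taking induced subgraphs. Then Conjecture \ref{conj} holds for all graphs in $\mathcal G$ if and only if they are all strongly chordal.
\end{theorem}
\begin{proof}
One direction is Corollary \ref{strong}. For the other, suppose that $\mathcal G$ contains the $m$-sun. Then it contains a single edge, so it is closed under adding whiskers. By Theorem \ref{criterion}, it suffices to find a graph in $\mathcal G$, a vector $s$ and $d\geq2$ such that $\Gamma_d(M(s))$ is disconnected.

If $m$ is even, take $G_m$ with $s_{E_i}=0$, $s_{C_i}=1$ and $s_Q=m$. Then $\Gamma_{m/2}(M(s))$ consists of two disjoint simplices, on the $x_i$ with odd and with even index.

If $m$ is odd, take two copies of the $m$-sun, and mark the second with primes. Identify $y_m$ and $y'_m$ to a vertex $y$, and add whiskers at $y_i$ and $y_i'$ for $i<m$. Let $s$ be $0$ on the whiskers, $1$ on $C_i$ and $C'_i$ for $i<m$, $2$ on $C_m$ and $C'_m$, and $m$ on the two centers. Every $b\in M(s)$ is supported on the centers and $y$. Each of these vertices lies in exactly two of the $2m$ cliques $C_i,C_i'$. Adding their inequalities gives $|b|\leq m+1$, with equality only if all $2m$ inequalities are equalities. In that case $b_{x_i}$ equals some $\varepsilon\in\{0,1\}$ for odd $i$ and $1-\varepsilon$ for even $i$, and $b_y=2-2\varepsilon$. The same holds in the second copy, with the same $\varepsilon$. So $M(s)$ has exactly two elements with $|b|=m+1$, and their supports are disjoint. Thus $\Gamma_{m+1}(M(s))$ is disconnected.
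\end{proof}

It remains to show that Example \ref{counter} is as small as possible.

\begin{lemma}\label{three}
Every set $X\subset V$ with $|X|\leq3$ is $k$-good.
\end{lemma}
\begin{proof}
Let $M=M(X,s)$. Order its maximal elements by decreasing $|b|$, and break ties by decreasing lexicographic order. Let $b'$ precede $b$. Since $b$ is maximal, there is $u$ with $b_u>b'_u$. It suffices to find $b''\in M$ above $b-e_u$ that is larger than $b$ in sum, or equal in sum and lexicographically larger. To prove $b''\in M$, we check that $b''(Y)\leq\max\{b(Y),b'(Y)\}$ for all $Y\subset X$.

Suppose that $|b'|=|b|$. Let $v$ be the first coordinate where $b$ and $b'$ differ, so that $b'_v>b_v$, and put $b''=b-e_u+e_v$. We have $b''(Y)\leq b(Y)$ unless $Y=\{v\}$ or $Y=X\setminus\{u\}$. For these two sets, $b''(Y)=b(Y)+1\leq b'(Y)$.

Suppose that $|b'|>|b|$. If $b'$ exceeded $b$ in just one coordinate $v$, then every $Y$ containing $v$ would satisfy $b'(Y)-b(Y)\geq|b'|-|b|\geq1$. This would give $b+e_v\in M$, contrary to maximality. So $X=\{u,v,w\}$ with $b'_v>b_v$ and $b'_w>b_w$. Put $b''=b-e_u+e_v+e_w$. Then $b''(Y)\leq b'(Y)$ if $u\notin Y$ or $Y=X$, and $b''(Y)\leq b(Y)$ otherwise.
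\end{proof}

\begin{theorem}\label{eleven}
If $G$ is a chordal graph with at most $11$ vertices, then all powers of $J(G)$ have linear quotients.
\end{theorem}
\begin{proof}
Suppose that $V$ is not $k$-good. Choose one vertex for each inclusion-minimal set among the $T_v$. From the resulting set, delete nest points one at a time for as long as possible, and call what is left $X$. By Lemma \ref{reduce}, $X$ is not $k$-good, so $|X|\geq4$ by Lemma \ref{three}. The sets $T_v$ with $v\in X$ are pairwise incomparable. Each has at least two elements, since $X$ has no nest point. Let $T$ be a clique tree, and let $T'$ be its smallest subtree containing $T_v$ for all $v\in X$.

Let $C$ be a leaf of $T'$, with neighbor $D$ in $T'$. Let $B_C$ be the part of $T$ containing $C$ after the edge $CD$ is removed. Choose $y\in C\setminus D$, so that $T_y\subset B_C$. The clique $C$ contains some $v\in X$, and $T_v$ is minimal, so $T_y\neq\{C\}$. Hence $C$ has a neighbor $C'$ in $B_C$. Any $z\in C'\setminus C$ is a second vertex with $T_z\subset B_C$. Neither $y$ nor $z$ lies in $X$, because $B_C\cap T'=\{C\}$. The subtrees $B_C$ are pairwise disjoint, so each leaf of $T'$ gives two vertices of its own outside $X$. As $|V|\leq 11$, the tree $T'$ has at most three leaves.

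Thus $T'$ consists of one or three paths, which we call legs, starting at a common node $Q$. We claim that $X\subset Q$. If not, choose $v\in X\setminus Q$ with $T_v$ as far from $Q$ as possible. Then $T_v$ is a subpath of a leg. A vertex of $X$ that lies in a node of $T_v$ also lies in all nodes of $T_v$ closer to $Q$. So $v$ is a nest point of $X$, a contradiction.

Since $X\subset Q$, the sets $C\cap X$ decrease along each leg. As there is no nest point, every $T_v$ with $v\in X$ enters at least two legs. So there are three legs, say of lengths $\lambda_1\geq\lambda_2\geq\lambda_3\geq1$. Each interior node of a leg contains a vertex that is missing from its neighbor towards $Q$. These vertices are distinct, lie outside $X$, and differ from the six found above. Therefore
$$11\geq4+6+(\lambda_1-1)+(\lambda_2-1)+(\lambda_3-1),$$
which forces $\lambda_2=\lambda_3=1$. For $v\in X$, the subtree $T_v$ contains the second leg, the third leg, or both. Two vertices for which the same alternative holds have comparable subtrees. Hence $|X|\leq3$, a contradiction.
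\end{proof}

In particular, all powers of $J(G_3)$ have linear quotients. So the hypothesis of Theorem \ref{positive} is sufficient but not necessary.

\section{Regularity of powers of vertex cover ideals of chordal graphs}\label{sec5}

Let $\iota(G)$ be the smallest size of a maximal independent set, so that $\deg(J(G))=|V|-\iota(G)$. A set $A$ \emph{dominates} a set $U$ if $A$ meets $N_G[u]$ for every $u\in U$. The following lemma is a form of the duality behind Farber's algorithm for independent domination in chordal graphs \cite{Fa82}. We include a proof.

\begin{lemma}\label{farber}
A chordal graph $G$ has an independent set $U$ such that every independent set dominating $U$ has at least $\iota(G)$ elements.
\end{lemma}
\begin{proof}
Go through a perfect elimination order, and define integers $\omega_v$ and sets $U\subset P\subset V$ as follows. At the vertex $v$, let $P_v$ be the set of its earlier neighbors that lie in $P$, and put
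$$\omega_v=1-\sum_{u\in P_v}\omega_u.$$
If $P_v=\emptyset$, put $v$ in both $U$ and $P$. If $P_v\neq\emptyset$ and $\omega_v\leq0$, put $v$ in $P$ only. Otherwise put $v$ in neither. Then $U$ is independent. Also, $\omega_v=1$ on $U$, $\omega_v\leq0$ on $P\setminus U$, and $\omega_v\geq1$ outside $P$. For any $A\subset V$, summing the identity $1=\omega_v+\sum_{u\in P_v}\omega_u$ over $v\in A$ gives
\begin{equation}\label{weights}
|A|=\sum_{u\in P}\omega_u\,|A\cap N^+[u]|+\sum_{v\in A\setminus P}\omega_v.
\end{equation}
Put $\Omega=\sum_{u\in P}\omega_u$.

Go through $P$ backwards, selecting a vertex whenever none of its later neighbors has been selected. This gives an independent set $A_0\subset P$ that meets $N^+[u]$ exactly once for each $u\in P$. These cliques cover $V$, so $A_0$ is a maximal independent set. By \eqref{weights}, $\Omega=|A_0|\geq\iota(G)$.

Now let $A$ be an independent set dominating $U$. For $u\in P\setminus U$ we have $\omega_u|A\cap N^+[u]|\geq\omega_u$. If $u\in U$ and $A$ misses $N^+[u]$, then $A$ contains an earlier neighbor $v$ of $u$. Since $P_u=\emptyset$, we have $v\notin P$, and so $\omega_v\geq1$. Different $u\in U$ give different $v$, because the clique $N^+[v]$ meets $U$ at most once. Thus \eqref{weights} gives $|A|\geq\Omega\geq\iota(G)$.
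\end{proof}

We combine this with a deletion and link argument of the kind used by Meshulam \cite{Me} for independence complexes.

\begin{theorem}\label{regularity}
Let $G$ be a chordal graph. Then $\reg(J(G)^k)=k\deg(J(G))$ for every $k\geq1$.
\end{theorem}
\begin{proof}
Let $A$ be a maximal independent set of size $\iota(G)$. Every vertex lies in a maximal clique that meets $A$, so $k\one_A$ is a maximal element of $M(\kk)$. Hence $J(G)^k$ has a minimal generator of degree $k\deg(J(G))$. This gives the lower bound.

Suppose that $\beta_{i,a}(J(G)^k)\neq0$. By Lemmas \ref{algebra}\,ii) and \ref{generators}, we have $a=k\one_V-c$ with $c\in M(\kk)$, and $\HH_{i-1}(\Delta)\neq0$ for
$$\Delta=\{F\subset V:c+\one_F\in M(\kk)\}.$$
For any simplicial complex $\Sigma$ and any $v$, the deletion and the link of $v$ fit into an exact sequence
$$\HH_j(\del_\Sigma(v))\longrightarrow\HH_j(\Sigma)\longrightarrow\HH_{j-1}(\lk_\Sigma(v)).$$
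Take $U$ as in Lemma \ref{farber}, and apply this sequence to the vertices outside $U$ one at a time. We obtain a face $F\in\Delta$, disjoint from $U$, such that
$$\HH_{i-1-|F|}(\Delta')\neq0,\qquad\text{where }\Delta'=\{F'\subset U:F\cup F'\in\Delta\}.$$

Put $b=c+\one_F\in M(\kk)$. No clique contains two vertices of $U$, so $\Delta'$ is the full simplex on $\{u\in U:b+e_u\in M(\kk)\}$. Since $\Delta'$ has nonzero reduced homology, this set is empty and $|F|=i$. So every $u\in U$ lies in a maximal clique $C_u$ with $b(C_u)=k$.

By Lemma \ref{generators}, $b=\one_{A_1}+\dots+\one_{A_k}$ for some independent sets $A_j$. As $b(C_u)=k$, every $A_j$ meets every $C_u$. Hence each $A_j$ dominates $U$, and $|b|\geq k\,\iota(G)$ by Lemma \ref{farber}. Therefore
\[
|a|-i=k|V|-|b|\leq k\big(|V|-\iota(G)\big)=k\deg(J(G)).\qedhere
\]
\end{proof}

\end{document}
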